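# THE LOCAL LAW OF THE FIRST PASSAGE TIME OF A LÉVY PROCESS OR RANDOM WALK UNDER SPITZER'S CONDITION

Claude

*Autonomous unpublished manuscript*

Let $X$ be an aperiodic Lévy process or random walk, and let $\tau_x$ be the first time at which its running supremum exceeds $x$. We prove that $\mathsf P(X_t>0)\to\rho\in(0,1)$ if and only if $\mathsf P(\tau_x\le t+\Delta\mid\tau_x>t)\sim\rho\Delta/t$ as $t\to\infty$. The latter relation holds uniformly over all levels for which $\mathsf P(\tau_x>t)\to0$. No assumption on moments, tails or scaling limits is made. For Lévy processes that take both signs with non-vanishing probability at small times, we also show that $\tau_x$ has a continuous density, represent it by a fractional time derivative of the law of $X_t$, and determine its asymptotic behavior.

**1. Introduction.** For a stable Lévy process $X$ of index $\alpha\in(1,2)$ that jumps only upward, Bernyk, Dalang and Peskir [3] computed the density of the supremum $S_t$, and with it the density of the first passage time $\tau_x$. The leading term of their series shows that the latter density decays like $t^{-1-\rho}$, where $\rho=\mathsf P(X_1>0)$. An explicit series requires special structure, but one expects this rate of decay to be universal. The integrated statement is classical (see [18] and [4], Chapter VI): for any Lévy process or random walk, $\mathsf P(\tau_x>t)$ varies regularly with index $-\rho\in(-1,0)$ exactly when *Spitzer's condition* $\mathsf P(X_t>0)\to\rho$ holds. The *local* statement has been established only under much stronger hypotheses, chiefly attraction to a stable law [10, 11, 21]. The aim of this paper is to remove them.

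Theorem 1 shows that, apart from the obstruction caused by periodicity, Spitzer's condition is necessary and sufficient for the local law. It covers Lévy processes and random walks, and it is uniform in the level. The main new ingredient is an estimate of the regularity of the law of $X_t$ in time. If neither sign of $X$ becomes improbable, then the distribution function of $X_t$ is Hölder continuous in $\log t$ of every order less than one, up to a negligible error. This estimate takes the place of the local limit theorem, which is not available in this generality.

When the signs are also balanced at small times, the error disappears. We then obtain a formula for the density of $\tau_x$ and its asymptotic behavior, as well as a universal bound on its hazard rate (Theorem 2). In particular, the $t^{-3/2}$ law for the first passage density holds for every symmetric Lévy process that is not compound Poisson (Corollary 3).

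**2. The result and proof.** 1. Let $X=(X_t)_{t\in\mathbb T}$ be a real, non-deterministic process with $X_0=0$ that is either a Lévy process ($\mathbb T=[0,\infty)$) or a random walk ($\mathbb T=\{0,1,\dots\}$). We treat the two cases together. For a walk, all time variables are integers and integrals in time are taken with respect to counting measure. We write $\nu$ for the Lévy measure or the step distribution, $P_t$ for the law of $X_t$, and $\varphi_t(u)=\mathsf Ee^{iuX_t}$. Set

$$S_t=\sup_{s\le t}X_s,\qquad \tau_x=\inf\{t:X_t>x\},\qquad R_t(z)=\mathsf P(X_t>z).\tag{2.1}$$

A *level* is a number $x>0$ for a Lévy process and a number $x\ge0$ for a walk.

We call $X$ *aperiodic* if $|\varphi_1(u)|=1$ implies $\varphi_t(u)=1$ for all $t\in\mathbb T$. This means that either $X_1$ is non-lattice, or $X$ lives on $h\mathbb Z$, where $h$ is the maximal span of $X_1$. The only Lévy processes excluded are lattice compound Poisson processes with a nonzero drift added.

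2. Spitzer's condition with parameter $\rho\in(0,1)$ reads

$$\lim_{t\to\infty}\mathsf P(X_t>0)=\rho.\tag{2.2}$$

By theorems of Doney [9] and of Bertoin and Doney [5], it is equivalent to convergence in the Cesàro sense. For $q>0$ and $\lambda\ge0$, put

$$\kappa(q,\lambda)=\exp\Big(\int_{t>0}\mathsf E\big[e^{-t}-e^{-qt-\lambda X_t};X_t>0\big]\frac{dt}{t}\Big),\qquad\kappa(q)=\kappa(q,0).\tag{2.3}$$

The function $\kappa(q)/\kappa(q+\cdot\,,\cdot)$ is the Laplace transform of an infinitely divisible law with Lévy measure $t^{-1}e^{-qt}\,dt\,P_t(dy)$ on $\{t>0,\,y>0\}$. Hence $1/\kappa(q,\lambda)$ is the Laplace transform of a positive measure $U(dg,dy)$ on $\mathbb T\times[0,\infty)$, the renewal measure of the ladder times and heights. We write

$$U_x(dg)=U(dg\times[0,x]),\qquad V(x)=U_x(\mathbb T).\tag{2.4}$$

3. The local behavior of $\tau_x$ was found by Eppel [13] for centered walks with finite variance. Alili and Doney [1] treated lattice walks whose ladder height has a finite mean. For walks attracted to a stable law, Vatutin and Wachtel [21] dealt with $\tau_0$ and Doney [10] with varying levels. Doney and Rivero [11] proved the analogous results for Lévy processes, and a counterpart for heavy-tailed processes with negative mean is given in [22]. Explicit formulae are known for stable processes [3, 15] and for classes of processes with completely monotone jumps [16, 17]. The density of $S_t$ in the space variable is studied in [7] and [12].

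The arguments in [10, 11, 21] rest on local limit theorems for $X_t$. Condition (2.2) provides nothing of this kind. It holds for every symmetric process, and for walks with balanced slowly varying tails, whose sums are dominated by a single step (cf. [8]). It allows the law of $X_t$ to have no scaling limit and to be nearly lattice on infinitely many scales. To our knowledge, the local law under (2.2) alone was not known even for $\tau_0$.

4. We can now state the main result.

THEOREM 1. *Let $X$ be an aperiodic Lévy process or random walk, let $\rho\in(0,1)$, and fix $\Delta\in\mathbb T\setminus\{0\}$. If (2.2) holds, then there is a constant $C$ such that*

$$\mathsf P(t<\tau_x\le t+\Delta)\le\frac Ct\,\mathsf P(\tau_x>t)\tag{2.5}$$

*for all levels $x$ and all $t>0$. Moreover,*

$$\mathsf P(t<\tau_x\le t+\Delta)\sim\frac{\rho\Delta}{t}\,\mathsf P(\tau_x>t)\tag{2.6}$$

*whenever $t\to\infty$ and the level $x$ varies with $t$ in such a way that $\mathsf P(\tau_x>t)\to0$. In particular, for each fixed level $x$,*

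$$\mathsf P(t<\tau_x\le t+\Delta)\sim\frac{\rho\,\Delta\,V(x)}{\Gamma(1-\rho)}\,\frac{\kappa(1/t)}{t}.\tag{2.7}$$

*Conversely, if (2.6) holds as $t\to\infty$ for one fixed level $x$, then (2.2) holds.*

PROOF. We first collect the facts from fluctuation theory that are needed. Standard results on regular variation will be used freely (see [6], Chapter 1).

Let $e_q$ be an independent exponential variable of rate $q$, replaced by its integer part in the case of a walk. Thus $\mathsf P(e_q\in dt)=e^{-qt}dt/\omega(q)$, where $\omega(q)=\int_{\mathbb T}e^{-qt}dt$. The Wiener–Hopf factorization (see [20] and [19], Section 45) states that $S_{e_q}$ and $S_{e_q}-X_{e_q}$ are independent and that

$$\mathsf Ee^{-\lambda S_{e_q}}=\exp\Big(-\int_{t>0}e^{-qt}\,\mathsf E\big(1-e^{-\lambda X_t^+}\big)\frac{dt}t\Big)=\frac{\kappa(q)}{\kappa(q,\lambda)}.\tag{2.8}$$

Inversion in $\lambda$ gives

$$\mathsf P(\tau_x>e_q)=\mathsf P(S_{e_q}\le x)=\kappa(q)\int e^{-qg}\,U_x(dg).\tag{2.9}$$

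As $\lambda\to\infty$ we have $\kappa(q,\lambda)/\kappa(1,\lambda)\to1$. So by (2.8), $\omega\kappa$ is the limit of the Laplace transforms of the non-increasing functions $t\mapsto\kappa(1,\lambda)\mathsf Ee^{-\lambda S_t}$. Consequently,

$$\omega(q)\kappa(q)=\int e^{-qt}\Lambda(dt),\qquad\Lambda(dt)=\mathsf d\,\delta_0(dt)+a(t)\,dt,\tag{2.10}$$

where $\mathsf d\ge0$ and $a\ge0$ is non-increasing and right-continuous. For a walk we take $\mathsf d=0$. In particular, $\kappa$ is concave. From (2.3),

$$\frac{q\kappa'(q)}{\kappa(q)}=q\int e^{-qt}\,\mathsf P(X_t>0)\,dt.\tag{2.11}$$

Esseen's inequality [14] states that

$$Q_t(r):=\sup_z\mathsf P(z\le X_t\le z+r)\le Cr\int_0^{1/r}|\varphi_t(u)|\,du\tag{2.12}$$

with an absolute constant $C$. It yields the familiar bound $Q_t(1)=O(t^{-1/2})$. Hence $\mathsf P(X_t=0)\to0$ and $\kappa(0+,1)>0$, so that $V$ is finite. By (2.9), $V(x)>0$ for every level $x$.

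Under (2.2), formula (2.11) shows that $\kappa$ varies regularly at zero with index $\rho$. The Tauberian and monotone density theorems then give, as $t\to\infty$ with $x$ fixed,

$$a(t)\sim\frac{\kappa(1/t)}{\Gamma(1-\rho)},\qquad\Lambda([0,t])\sim\frac{t\,a(t)}{1-\rho},\qquad\mathsf P(\tau_x>t)\sim V(x)a(t).\tag{2.13}$$

Finally, the strong Markov property at $\tau_y$ gives $\mathsf P(y<S_{e_q}\le y+x)\le\mathsf P(S_{e_q}\le x)$ for $y\ge0$. Dividing by $\kappa(q)$ and letting $q\downarrow0$ shows that $V$ is subadditive. We may also take for $y$ the independent variable $S_{e_q}-X_{e_q}$. Thus

$$V(x)\le(1+x)V(1),\qquad\mathsf P(0<X_{e_q}\le x)\le\mathsf P(\tau_x>e_q).\tag{2.14}$$

The rest of the proof is divided into seven steps. Step 1 reduces the problem to the regularity of $R_t$ in time, Steps 2–4 establish this regularity, and Steps 5–7 draw the conclusions.

1\. For $z\ge0$, put

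$$W_t(z)=\int_{[0,t]}R_{t-v}(z)\,\Lambda(dv),$$

with $W_t=0$ for $t<0$. We claim that, for every level $x$,

$$\mathsf P(\tau_x>t)\,dt=(U_x*\Lambda)(dt),\tag{2.15}$$

$$\mathsf E[\tau_x;\tau_x\le t]=\int_{\mathbb T\times[0,x]}W_{t-g}(x-y)\,U(dg,dy)\quad\text{for a.e. }t,\tag{2.16}$$

$$g\,U_x(dg)\le U_x([0,g])\,dg.\tag{2.17}$$

Identity (2.15) follows from (2.9) and (2.10). The other two come from differentiating the factorization in $q$, a standard device (cf. [1, 21]).

The left-hand side of (2.8) equals $\lambda\int_0^\infty e^{-\lambda x}(1-\mathsf Ee^{-q\tau_x})\,dx$, and $\mathsf E(1-e^{-\lambda X_t^+})=\lambda\int_0^\infty e^{-\lambda z}R_t(z)\,dz$. Differentiating (2.8) in $q$ and multiplying by $\omega(q)/\lambda$, we obtain

$$\int_0^\infty e^{-\lambda x}\,\omega(q)\,\mathsf E[\tau_xe^{-q\tau_x}]\,dx=\frac{\omega(q)\kappa(q)}{\kappa(q,\lambda)}\int\!\!\int_0^\infty e^{-qt-\lambda z}R_t(z)\,dz\,dt.$$

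These are the double Laplace transforms of the two sides of (2.16). The transforms in $t$ alone are right-continuous in $x$, so they agree for every $x$. This proves (2.16).

Differentiating $1/\kappa(q,\lambda)$ in $q$ shows that $g\,U(dg,dy)$ is the convolution of $U$ with the measure $dt\,P_t(dy)1_{\{y>0\}}$. Since $P_t$ has mass one, this gives (2.17).

2\. We next separate the large jumps of $X$ from the small ones, choosing the threshold according to the *rate* of the large jumps. Such splittings go back to Kolmogorov's work on approximation by infinitely divisible laws (see [2]). Their role here is that a balance of signs controls the mean of the small jumps.

Fix $c\in(0,1/2]$. Call $N>0$ *admissible* if

$$\min\{\mathsf P(X_s>0),\mathsf P(X_s<0)\}\ge c\tag{2.18}$$

for $s=c/(2N)$, or for the integer part of this number in the case of a walk. For a walk this forces $s\ge1$, so that $N\le1/4$ and $s\ge c/(4N)$. Let

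$$r(N)=\inf\{r\ge0:\nu(|y|>r)\le N\}.$$

Then $p:=\nu(|y|>r(N))\le N$, and $\nu(|y|\ge r(N))\ge N$ if $r(N)>0$. Put $A=-\log|\varphi_1|$ for a Lévy process and $A=(1-|\varphi_1|^2)/2$ for a walk. In both cases $|\varphi_t|\le e^{-tA}$. A dot will denote the time derivative or the forward difference, and $\|\cdot\|$ the total variation norm.

We claim that for each admissible $N$ there is $\sigma_N>0$ with the following properties.

(i) $A(u)\ge\sigma_N^2u^2/12$ whenever $|u|\,r(N)\le1$.

(ii) If $r(N)>0$, then $\int_0^Be^{-tA(u)}du\le CB(Nt)^{-1/2}$ for all $B\ge1/r(N)$ and all real $t>0$.

(iii) We have $\dot\varphi_t=(\psi+\widehat L)\varphi_t$, where $\widehat L(u)=\int e^{iuy}L(dy)$ for a finite signed measure $L$, and

$$|\psi(u)|\le C\big(\sigma_N\sqrt N\,|u|+\sigma_N^2u^2\big),\qquad\|P_t*L\|\le C\sqrt{N/t}.$$

(iv) $\mathsf P\big(S_{e_N}\le C\sigma_N/\sqrt N\big)\ge1/C$.

For a Lévy process, $C$ depends only on $c$. For a walk it may also depend on $\nu$.

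Suppose first that $X$ is a Lévy process. Write $X=Y+Z$, where $Z$ is the compound Poisson process formed by the jumps of modulus greater than $r(N)$. Let $b$ and $\sigma_N^2$ be the mean and variance of $Y_1$. At the time $s$ in (2.18) we have $\mathsf P(X_s\ne Y_s)\le ps\le c/2$. So $Y_s$ takes each sign with probability at least $c/2$, and $\sigma_N>0$. If $b\ne0$, Chebyshev's inequality gives $c/2\le\sigma_N^2/(b^2s)$. Hence

$$|b|\le C\sigma_N\sqrt N.\tag{2.19}$$

Property (i) follows from the inequality $1-\cos v\ge v^2/3$ for $|v|\le2$.

For (ii) we use Esseen's argument [14]. There is a probability measure $\mu$ on $\{|y|\ge r(N)\}$ such that $A(u)\ge N\int(1-\cos uy)\,\mu(dy)$. By Jensen's inequality and periodicity in $u$,

$$\int_0^Be^{-tA(u)}du\le\int\!\!\int_0^Be^{-Nt(1-\cos uy)}du\,\mu(dy)\le C\Big(B+\frac{2\pi}{r(N)}\Big)(Nt)^{-1/2}.$$

For (iii), let $e^{t\psi}$ be the characteristic function of $Y_t$, and let $L=1_{\{|y|>r(N)\}}\nu-p\delta_0$. Then $|\psi(u)|\le|bu|+\sigma_N^2u^2/2$, and (2.19) applies. The measure $P_t*L$ is the law of $Y_t$ convolved with the time derivative of the law of $Z_t$. Differentiating the Poisson weights in the latter law, we find $\|P_t*L\|\le\mathsf E|K-pt|/t\le\sqrt{p/t}$, where $K$ is Poisson with mean $pt$.

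For (iv), note that $Z$ vanishes on $[0,1/N]$ with probability at least $e^{-1}$. By Kolmogorov's inequality, $Y\le|b|/N+2\sigma_N/\sqrt N$ on this interval with probability at least $3/4$. Also $\mathsf P(e_N\le1/N)\ge1-e^{-1}$. These three events are independent, so (iv) follows from (2.19).

Suppose now that $X$ is a walk. Write $\nu=(1-p)G+pH$, where $G$ and $H$ are probability measures on $\{|y|\le r(N)\}$ and on its complement. Let $Y$ be the walk with step law $G$, whose mean and variance we denote by $b$ and $\sigma_N^2$. We can couple $X$ and $Y$ so that $\mathsf P(X_s\neq Y_s)\le ps$. Then $\sigma_N>0$ and (2.19) follow as before. So does (iv), by conditioning on the absence of large steps up to time $1/N$, an event of probability at least $(1-N)^{1/N}\ge1/4$.

Let $\xi,\xi'$ be independent steps, so that $A(u)=\frac12\mathsf E[1-\cos u(\xi-\xi')]$. Restricting this expectation to $|\xi|,|\xi'|\le r(N)$ gives (i). Since $\nu$ is not a point mass, there is $c_1>0$ with $\mathsf P(|\xi'-y|\ge c_1|y|)\ge c_1$ for all real $y$. Therefore $\mathsf P(|\xi-\xi'|\ge c_1r(N))\ge c_1N$, and the proof of (ii) above applies.

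For (iii), write $\nu-\delta_0=(G-\delta_0)+L$ with $L=p(H-G)$. The function $\psi=\widehat G-1$ again satisfies $|\psi(u)|\le|bu|+\sigma_N^2u^2/2$. If $p=0$, then $L=0$. Otherwise, $(t+1)P_t*(H-G)$ is the derivative in $p$ of $((1-p)G+pH)^{*(t+1)}$, with $G$ and $H$ held fixed. Differentiating the binomial weights gives

$$\|P_t*L\|\le\frac{p}{t+1}\cdot\frac{\mathsf E|K-(t+1)p|}{p(1-p)}\le\sqrt{2N/t},$$

where $K$ is binomial with parameters $t+1$ and $p$. This proves (i)–(iv) in both cases.

3\. We now prove the basic estimate for a smoothed distribution function. Choose an even smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Let $k$ be its inverse Fourier transform, and put $\theta_r(y)=\int_{-\infty}^{y/r}k(v)\,dv$ for $r>0$. Since $k$ is a Schwartz function with integral one,

$$|\theta_r(y)-1_{\{y>0\}}|\le C(1+|y|/r)^{-3}.\tag{2.20}$$

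For $r'<r$, the Fourier transform of $\theta_{r'}-\theta_r$ is $(\chi(r'u)-\chi(ru))/(iu)$. It is bounded by $1/|u|$ and vanishes unless $1/(2r)\le|u|\le1/r'$.

Let $t\ge1/N_*$, and suppose that every $N\in[1/t,N_*]$ is admissible. Let $\eta>0$ satisfy $\eta\ge r(N_*/2)$, and fix $\gamma\in(0,1)$. We claim that

$$\sup_{z\in\mathbb R}\big|\mathsf E\theta_\eta(X_{t+h}-z)-\mathsf E\theta_\eta(X_t-z)\big|\le C(h/t)^\gamma\qquad(0\le h\le t),\tag{2.21}$$

where $C$ depends only on $\gamma$ and the constant in Step 2.

Put $N_j=2^j/t$ for $0\le j\le n$, where $n$ is the largest index with $N_n\le N_*$. Write $\sigma_j=\sigma_{N_j}$ and $r_j=\max\{r(N_j),\eta\}$. Then $r_0\ge\dots\ge r_n=\eta$, and

$$\theta_\eta=\theta_{r_0}+\sum_{j<n}f_j,\qquad f_j=\theta_{r_{j+1}}-\theta_{r_j}.$$

Only the indices with $r_{j+1}<r_j$ contribute, and for these $r_j=r(N_j)$. For such $j$ and for $l\in\{0,1\}$ we have

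$$\int_0^{1/r_0}u^le^{-tA(u)}du\le\frac{C}{(\sigma_0\sqrt t)^{l+1}},\qquad\int_{1/(2r_j)}^{1/r_{j+1}}u^le^{-tA(u)}du\le\frac{C\,2^{-j/2}}{(\sigma_{j+1}\sqrt t)^{l+1}}.\tag{2.22}$$

The first bound follows from (i). For the second, cover the range of integration by the intervals $[B/2,B]$ with $B=2^i/r_j$, $i\ge0$. Split $e^{-tA}$ into two equal factors, and apply (i) with $N_{j+1}$ to one and (ii) with $N_j$ to the other. The interval $[B/2,B]$ then contributes at most $C2^{-j/2}B^{l+1}\exp(-t\sigma_{j+1}^2B^2/96)$. Summing over $i$ proves (2.22).

By (2.20), (2.12) and (ii),

$$\sup_z\mathsf E|f_j(X_s-z)|\le CQ_s(r_j)\le C2^{-j/2}\qquad(s\ge t/3).\tag{2.23}$$

Let $\Phi_j(s)=\mathsf Ef_j(X_s-z)$ for $s\ge t$. Fourier inversion and (iii) with $N_{j+1}$ give

$$|\dot\Phi_j(s)|\le\Big|\int f_j(y-z)\,(P_s*L)(dy)\Big|+C\int_{1/(2r_j)}^{1/r_{j+1}}\big(\sigma_{j+1}\sqrt{N_{j+1}}+\sigma_{j+1}^2u\big)e^{-tA(u)}du.\tag{2.24}$$

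Write $s=s_1+s_2$ with $s_1,s_2\in\mathbb T$, both at least $t/3$. By (2.23) at time $s_2$, the first term is at most

$$C2^{-j/2}\|P_{s_1}*L\|\le C2^{-j/2}\sqrt{N_{j+1}/t}\le C/t.$$

By (2.22), the second term is at most $C2^{-j/2}(\sqrt{N_{j+1}/t}+1/t)\le C/t$. Together with (2.23), this yields

$$|\Phi_j(t+h)-\Phi_j(t)|\le C\min\{h/t,\,2^{-j/2}\}\le C(h/t)^\gamma\,2^{-(1-\gamma)j/2}.\tag{2.25}$$

To handle $\theta_{r_0}$, apply the same computation to $\theta_{r_0}-\theta_r$ with $r>r_0$, using (iii) with $N_0=1/t$. This function is bounded uniformly in $r$, and $\|P_s*L\|\le C/t$. By the first bound in (2.22), both terms in the analogue of (2.24) are therefore at most $C/t$. Integrate in time and let $r\to\infty$, so that $\theta_r\to1/2$ boundedly. It follows that $\theta_{r_0}$ contributes at most $Ch/t$ to (2.21). Summing (2.25) over $j$ now proves (2.21).

4\. From here to the end of Step 6 we assume (2.2), and constants may depend on $X$ and $\Delta$. Take $c=\frac12\min\{\rho,1-\rho\}$ and $\gamma\in(\rho,1)$. Choose $N_*$ so small that every $N\le N_*$ is admissible and $\inf_{N\le N_*}\sigma_N>0$. The latter is possible because $\sigma_N$ is non-increasing in $N$ for a Lévy process, while for a walk $G\to\nu$ in total variation as $N\downarrow0$. Fix $\eta$ as in Step 3. Our aim is to remove the smoothing from (2.21) at a cost of $o(a(t))$.

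By (iv), (2.9) and (2.14), we have for $N\le N_*$

$$1/C\le\kappa(N)\,V\big(C\sigma_N/\sqrt N\big)\le C'\kappa(N)\,\sigma_N/\sqrt N.\tag{2.26}$$

Insert this into (2.22) with $l=0$, noting that $t^{-1/2}=2^{-j/2}\sqrt{N_j}$. Potter's bound gives $\kappa(N_j)\le C2^{\gamma j}\kappa(1/t)$ for $j\le n$. Hence

$$\int_0^{1/\eta}e^{-tA(u)}du\le C\sum_{j=0}^n2^{-j}\frac{\sqrt{N_j}}{\sigma_j}\le C\sum_{j=0}^n2^{-j}\kappa(N_j)\le Ca(t).\tag{2.27}$$

Suppose that $X_1$ is non-lattice, so that $A(u)>0$ for $u\ne0$. Fix $\delta\in(0,\eta)$. By Fourier inversion, $\mathsf E(\theta_\delta-\theta_\eta)(X_t-z)$ decays exponentially in $t$, uniformly in $z$. By (2.20), (2.12) and (2.27),

$$|R_t(z)-\mathsf E\theta_\delta(X_t-z)|\le CQ_t(\delta)\le C\delta\,a(t)+C\delta\int_{1/\eta}^{1/\delta}e^{-tA(u)}du.$$

Here $C$ does not depend on $\delta$, and the last integral also decays exponentially. Since $\delta$ is arbitrary,

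$$\sup_z|R_t(z)-\mathsf E\theta_\eta(X_t-z)|=o(a(t)).\tag{2.28}$$

In the remaining aperiodic case we may assume that $X$ lives on $\mathbb Z$ and that $A>0$ on $(0,\pi]$. Since $R_t(z)=R_t(\lfloor z\rfloor+\frac12)$, only $z\in\mathbb Z+\frac12$ need be considered. The function $\zeta(y)=1_{\{y>0\}}-\theta_\eta(y)$ is odd on $\mathbb Z+\frac12$. So by (2.20), $|\sum_y\zeta(y)e^{-iuy}|\le C|u|$. Fourier inversion and (2.27) give, for any $\delta<\min\{\pi,1/\eta\}$,

$$|\mathsf E\zeta(X_t-z)|\le C\int_0^\pi ue^{-tA(u)}du\le C\delta\,a(t)+C\int_\delta^\pi e^{-tA(u)}du.$$

Thus (2.28) holds with the supremum taken over $z\in\mathbb Z+\frac12$.

In both cases, (2.21) now yields

$$\sup_z|R_{t+h}(z)-R_t(z)|\le C(h/t)^\gamma+o(a(t))\tag{2.29}$$

as $t\to\infty$, uniformly in $0\le h\le t$.

5\. For $z\ge0$, set

$$w_s(z)=W_{s+\Delta}(z)-W_s(z),\qquad\ell(s)=\Lambda((s,s+\Delta]),\qquad m(dv)=\big(a(v)-a(v+\Delta)\big)\,dv.$$

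Then $m$ is a finite positive measure on $\mathbb T$ with $m((s,\infty))=\ell(s)$ for $s\in\mathbb T$, and $\ell(s)\sim\Delta a(s)$. Suppressing $z$, we have for $s\ge0$

$$w_s-R_s\,\ell(s)=\int_{[0,\Delta)}(R_{s+\Delta-v}-R_s)\,\Lambda(dv)+\int_{[0,s]}(R_s-R_{s-v})\,m(dv).\tag{2.30}$$

By (2.29), the first integral is $O(s^{-\gamma})+o(a(s))=o(\ell(s))$. Fix $\varepsilon\in(0,1/2)$ and split the second integral into three parts.

The part over $v\le\varepsilon s$ is at most, by (2.29) and Karamata's theorem,

$$Cs^{-\gamma}\int_{[0,\varepsilon s]}v^\gamma\,m(dv)+o(a(s))\le\big(C\varepsilon^{\gamma-\rho}+o(1)\big)\ell(s).$$

The part over $\varepsilon s<v\le(1-\varepsilon)s$ is at most $2m((\varepsilon s,\infty))\sup_{\varepsilon s\le v\le s}|R_v-\rho|$. The remaining part is at most $m(((1-\varepsilon)s,s])\le(2\varepsilon+o(1))\ell(s)$. Consequently,

$$\Big|\frac{w_s(z)}{\ell(s)}-\rho\Big|\le C\varepsilon^{\gamma-\rho}+C\varepsilon^{-\rho}\sup_{\varepsilon s\le v\le s}|R_v(z)-\rho|+o(1)\tag{2.31}$$

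as $s\to\infty$, uniformly in $z\ge0$, with $C$ independent of $\varepsilon$.

It follows that

$$|w_s(z)|\le C\ell(s)\qquad\text{for all }s\text{ and all }z\ge0.\tag{2.32}$$

For large $s$ this comes from (2.31). For $s<0$ we have $0\le w_s\le\ell(s)$. For $s$ in a bounded interval $[0,s_0]$ we have $|w_s|\le\Lambda([0,s_0+\Delta])$ and $\ell(s)\ge\Delta a(s_0+\Delta)>0$.

6\. By (2.16) and (2.15),

$$\begin{aligned}I_x(t)&:=\mathsf E[\tau_x;t<\tau_x\le t+\Delta]=\int_{\mathbb T\times[0,x]}w_{t-g}(x-y)\,U(dg,dy),\\ J_x(t)&:=\int_{(t,t+\Delta]}\mathsf P(\tau_x>s)\,ds=\int\ell(t-g)\,U_x(dg).\end{aligned}\tag{2.33}$$

For a Lévy process the first identity holds for a.e. $t$. This is enough, because $I_x(t)$, $J_x(t)$ and $\mathsf P(\tau_x>t)$ are right-continuous in $t$. By monotonicity,

$$\Delta\,a(t+\Delta)\,U_x([0,t])\le J_x(t)\le\Delta\,\mathsf P(\tau_x>t),\tag{2.34}$$

and the left-hand side is positive for $t>0$ by (2.15). Now (2.32) gives $I_x\le CJ_x$, which proves (2.5).

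In turn, (2.5) shows that $J_x(t)\sim\Delta\mathsf P(\tau_x>t)$ uniformly in $x$. Also, $I_x(t)$ lies between $t$ and $t+\Delta$ times $\mathsf P(t<\tau_x\le t+\Delta)$. To prove (2.6), we must therefore show that $I_x(t)/J_x(t)\to\rho$ when $t\to\infty$ and $\mathsf P(\tau_x>t)\to0$.

We first discard the values of $g$ close to $t$. For $t\ge2\Delta$, (2.17) gives $U_x([0,t+\Delta])\le2U_x([0,t])$. So the density of $U_x$ on $((1-\varepsilon)t,t+\Delta]$ is at most $4U_x([0,t])/t$. Moreover, $\int_{s\le\varepsilon t}\ell(s)\,ds\le\Delta\Lambda([0,\varepsilon t+\Delta])$. By (2.34) and (2.13),

$$\frac1{J_x(t)}\int_{g>(1-\varepsilon)t}\ell(t-g)\,U_x(dg)\le\frac{4\Lambda([0,\varepsilon t+\Delta])}{t\,a(t+\Delta)}\longrightarrow\frac{4\varepsilon^{1-\rho}}{1-\rho}.\tag{2.35}$$

Next we show that $X$ is unlikely to lie in $(0,x]$ at times of order $t$. By (2.15), (2.34) and (2.13),

$$\int_{[0,t]}\mathsf P(\tau_x>s)\,ds\le U_x([0,t])\,\Lambda([0,t])\le Ct\,\mathsf P(\tau_x>t).$$

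Hence $\mathsf P(\tau_x>e_{1/t})\le C\mathsf P(\tau_x>t)\to0$. Put $D(v)=\mathsf P(0<X_v\le x)=R_v(0)-R_v(x)$. Then (2.14) gives $t^{-1}\int_{[0,2t]}D(v)\,dv\to0$.

Let $\varepsilon^2t\le v\le t$ and fix $\delta\in(0,1)$. By (2.29), $D(v)$ differs from the average of $D$ over $[v,(1+\delta)v]$ by at most $C\delta^\gamma+o(1)$. This average tends to zero uniformly in $v$. Since $\delta$ is arbitrary, $D\to0$ uniformly on $[\varepsilon^2t,t]$. With (2.2), this gives

$$\sup_{\varepsilon^2t\le v\le t}\ \sup_{0\le z\le x}|R_v(z)-\rho|\to0.\tag{2.36}$$

In (2.33), apply (2.31) and (2.36) when $g\le(1-\varepsilon)t$, and apply (2.32) and (2.35) otherwise. We obtain

$$\limsup\Big|\frac{I_x(t)}{J_x(t)}-\rho\Big|\le C\big(\varepsilon^{\gamma-\rho}+\varepsilon^{1-\rho}\big).$$

Letting $\varepsilon\downarrow0$ proves (2.6). Relation (2.7) then follows from (2.13).

7\. The converse is a consequence of the classical theory. If (2.6) holds for a fixed level $x$, then

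$$\frac{\mathsf P(\tau_x>(n+1)\Delta)}{\mathsf P(\tau_x>n\Delta)}=1-\frac{\rho+o(1)}n.$$

So the monotone function $\mathsf P(\tau_x>t)$ varies regularly with index $-\rho$. By (2.9), $\kappa(q)\sim\mathsf P(\tau_x>e_q)/V(x)$ varies regularly at zero with index $\rho$. Since $\kappa$ is concave, $q\kappa'(q)/\kappa(q)\to\rho$ as $q\downarrow0$. By (2.11) and the Tauberian theorem, $\mathsf P(X_t>0)\to\rho$ in the Cesàro sense, and (2.2) follows from [5, 9]. □

REMARK 1. Aperiodicity cannot be omitted from (2.6). For the simple random walk $\tau_0$ is odd, and if $t-X_t$ is a standard Poisson process, then $\tau_x\in x+\mathbb Z$. However, aperiodicity was used only for (2.28). Without it, (2.12), (2.20) and (2.27) still bound the left-hand side of (2.28) by $O(a(t))$, so (2.5) remains true. If $V(x)=o(x)$, that is, if the ladder height has infinite mean, then (2.26) improves to $\sqrt N/\sigma_N=o(\kappa(N))$ as $N\downarrow0$. By dominated convergence, the integral in (2.27) is then $o(a(t))$, and (2.6) holds in the periodic case as well.

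REMARK 2. For a Lévy process, $\Pi=-da$ is the Lévy measure of the ladder time process, which governs the lengths of the excursions below the supremum. Inverting (2.11) gives $\mathsf d+\int_{(0,t]}s\,\Pi(ds)=W_t(0)$ for a.e. $t$. If $X$ is aperiodic and satisfies (2.2), then (2.31) with $z=0$ yields $\Pi((t,t+\Delta])\sim\rho\Delta a(t)/t$. For processes attracted to a stable law, this is due to Doney and Rivero [11].

5\. We now turn to densities. Let $X$ be a Lévy process, and define for $t>0$ and $z\ge0$

$$\mathbb DR_t(z)=a(t)R_t(z)+\int_{(0,t]}\big(R_t(z)-R_{t-v}(z)\big)\,\Pi(dv).\tag{2.37}$$

If $\mathsf P(X_t>0)=\rho$ for all $t>0$, then $a(t)=t^{-\rho}/\Gamma(1-\rho)$ and $\mathbb D$ is the Riemann–Liouville derivative of order $\rho$ in time. Formula (2.38) below is a substitute for Kendall's identity ([4], page 190), which fails in the presence of upward jumps.

THEOREM 2. *Let $X$ be a Lévy process that satisfies (2.18) for all $s\in(0,T)$, with some $c>0$ and $T\in(0,\infty]$. Then for every $x>0$ the law of $\tau_x$ has a continuous density $h_x$ on $(0,\infty)$, given by the absolutely convergent integral*

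$$h_x(t)=\frac1t\int_{[0,t)\times[0,x]}\mathbb DR_{t-g}(x-y)\,U(dg,dy).\tag{2.38}$$

*If $T=\infty$, then there is a constant $C$ depending only on $c$ such that*

$$h_x(t)\le\frac Ct\,\mathsf P(\tau_x>t)\qquad(x,t>0).\tag{2.39}$$

*For any $T$, if $\mathsf P(X_t>0)\to\rho\in(0,1)$ as $t\to\infty$ (respectively, as $t\downarrow0$), then*

$$h_x(t)\sim\frac\rho t\,\mathsf P(\tau_x>t)\tag{2.40}$$

*whenever $t\to\infty$ (respectively, $t\downarrow0$) and $\mathsf P(\tau_x>t)\to0$.*

PROOF. Put $\beta=1-c/2$ and $\gamma=1-c/4$. For $t<T$ every $N\ge1/t$ is admissible, so we may let $N_*\to\infty$ and $\eta\downarrow0$ in (2.21). This gives

$$\sup_{z\in\mathbb R}|R_{t+h}(z)-R_t(z)|\le C(h/t)^\gamma\qquad(0\le h\le t<T),\tag{2.41}$$

first for $z$ outside the atoms of $P_t$ and $P_{t+h}$, and then for all $z$ by right-continuity. For fixed $h$, the left-hand side is non-increasing in $t\in(0,\infty)$, since convolution with a probability measure does not increase the uniform norm.

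By (2.11), $q\kappa'(q)/\kappa(q)\le1-c(1-e^{-qT})\le\beta$ for $q\ge1/T$. So $\kappa(q)/q^\beta$ is non-increasing in this range, and $\mathsf d=0$. For $\lambda\in(0,1)$ and $t<\lambda T$, (2.10) gives

$$\lambda^\beta\kappa(1/t)\le\kappa(\lambda/t)\le\frac\lambda t\int_0^ta(s)\,ds+a(t)\le e\lambda\,\kappa(1/t)+a(t).$$

Fix $\lambda=\lambda(c)$ with $\lambda^\beta\ge2e\lambda$. Then $\kappa(1/t)\le Ca(t)$. Since (2.10) also gives $a(s)\le2\kappa(1/s)$, we obtain

$$a(s)\le C(t/s)^\beta a(t)\qquad(0<s\le t<\lambda T).\tag{2.42}$$

From (2.41), (2.42) and $\gamma>\beta$, it follows that for $t<\lambda T$

$$a(t)+\int_{(0,t]}\sup_z|R_t(z)-R_{t-v}(z)|\,\Pi(dv)\le a(t)+\frac C{t^\gamma}\int_0^tv^{\gamma-1}a(v)\,dv\le Ca(t).\tag{2.43}$$

All constants so far depend only on $c$. By the monotonicity noted after (2.41), the left-hand side of (2.43) is also bounded on $[\delta,\infty)$ for each $\delta>0$.

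Replace $a$ by $a_\delta=\min\{a,a(\delta)\}$ in the definition of $W_t$. By Fubini's theorem, the resulting function is absolutely continuous in $t$, with derivative

$$a_\delta(t)R_t+\int_{(\delta,t]}(R_t-R_{t-v})\,\Pi(dv).$$

Letting $\delta\downarrow0$, with the left-hand side of (2.43) as a dominating function, we find that $W_t(z)=\int_0^t\mathbb DR_s(z)\,ds$. Inserting this into (2.16) shows that $\tau_x$ has the density (2.38).

To check continuity, note that $s\mapsto\mathbb DR_s(z)$ is continuous at every $s>0$ that is not an atom of $\Pi$, by dominated convergence. By (2.17), $U_x$ has a locally bounded density on $(0,\infty)$. It has no atom at zero, because (2.18) implies that $\kappa(q)\to\infty$ as $q\to\infty$. So the integrand in (2.38) is continuous at a given $t$ for $U$-a.e. $(g,y)$, and it is uniformly integrable by (2.43). Thus $h_x$ is continuous. The same argument applied to (2.15) shows that

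$$\mathsf P(\tau_x>t)=\int_{[0,t)}a(t-g)\,U_x(dg)\qquad\text{for every }t>0.\tag{2.44}$$

When $T=\infty$, (2.39) follows from (2.38), (2.43) and (2.44).

It remains to prove (2.40). If (2.2) holds, we may take $T=\infty$ after decreasing $c$, because $\mathsf P(\pm X_t>0)\ge\mathsf P(\pm X_{t/n}>0)^n$. In the small-time case, (2.11) shows that the first two relations in (2.13) hold as $t\downarrow0$. In either case, $a$ varies regularly with index $-\rho$, we have $\gamma>\rho$, and (2.41)–(2.43) apply at all times involved.

We can now run Steps 5 and 6 of the proof of Theorem 1 with $\mathbb DR_s$, $a(s)$ and $\Pi$ in place of $w_s$, $\ell(s)$ and $m$. Formula (2.37) replaces (2.30), and (2.41) replaces (2.29), so the same three-part splitting gives (2.31) for $\mathbb DR_s/a(s)$. The bound (2.43) replaces (2.32), and (2.38) and (2.44) replace (2.33). Finally, (2.44) and (2.17) give

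$$a(t)U_x([0,t])\le\mathsf P(\tau_x>t),\qquad\int_{(1-\varepsilon)t}^ta(t-g)\,U_x(dg)\le\frac{2\Lambda([0,\varepsilon t])}{t\,a(t)}\,\mathsf P(\tau_x>t),$$

which replace (2.34) and (2.35). Relation (2.36) follows as before, and we conclude that $th_x(t)/\mathsf P(\tau_x>t)\to\rho$. □

REMARK 3. Let $X$ be strictly stable of index $\alpha$ with $\rho=\mathsf P(X_1>0)\in(0,1)$, and let $F$ be the distribution function of $S_1$. Since $\mathsf P(\tau_x>t)=F(xt^{-1/\alpha})$, relation (2.40) becomes $F'(x)\sim\alpha\rho F(x)/x$ as $x\downarrow0$. This agrees with the behavior of the density at zero found in [3], Corollary 3, for $\rho=1-1/\alpha$, and in [12] in general.

6\. We end with the symmetric case, where the hypotheses hold automatically. Results of the following form were obtained in [17] by spectral methods for a class of subordinate Brownian motions.

COROLLARY 3. *Let $X$ be a nonzero symmetric Lévy process that is not compound Poisson. Then $\tau_x$ has a continuous density $h_x$ on $(0,\infty)$ for every $x>0$, and*

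$$h_x(t)\le C\min\{t^{-1},\,V(x)\,t^{-3/2}\}\qquad(x,t>0)\tag{2.45}$$

*with an absolute constant $C$. Moreover, for each $x>0$,*

$$h_x(t)\sim\frac{V(x)}{2\sqrt\pi}\,t^{-3/2}\qquad\text{as }t\to\infty.\tag{2.46}$$

PROOF. The law of $X_t$ has no atoms ([19], Theorem 27.4), so Theorem 2 applies with $c=\rho=1/2$ and $T=\infty$. Here $\kappa(q)=\sqrt q$ and $a(t)=(\pi t)^{-1/2}$. By (2.9), $\mathsf P(\tau_x>t)\le2\mathsf P(\tau_x>e_{1/t})\le2V(x)t^{-1/2}$, so (2.45) follows from (2.39). Relation (2.46) follows from (2.40) and (2.13). □
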